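\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cat}[1]{\mathsf{#1}}
\newcommand{\Set}{\cat{Set}}
\newcommand{\CH}{\cat{CH}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Co}{\cat{CoAlg}(\V)}
\newcommand{\Pre}{\cat{CoAlg}_{\leq}(\V)}
\newcommand{\MA}{\cat{MA}}
\newcommand{\CA}{\cat{CA}}
\newcommand{\HA}{\cat{HA}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pr}{\mathrm{pr}}
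\newcommand{\df}{\coloneqq}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\sgn}{sgn}

\title[Descent for Vietoris and intuitionistic logic]{Descent for coalgebras for Vietoris and for intuitionistic logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every embedding of Heyting algebras is of effective descent, i.e.\ that pushout along it is comonadic. The same holds among finitely presented Heyting algebras and among modal algebras, but fails for closure algebras. The proofs leave dimension zero: we glue descent data among the Vietoris coalgebras on compact Hausdorff spaces, and then decide whether the result is totally disconnected. The gluing argument also yields the descent theorem for intuitionistic first-order logic: conservative morphisms of Heyting pretoposes are of effective descent.
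\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\setcounter{tocdepth}{1}\tableofcontents}

\section*{Introduction}

Joyal and Tierney proved that open surjections of toposes are of effective descent \cite{JoyalTierney}. This led Pitts to conjecture descent theorems for conservative extensions of first-order theories (see \cite{BallardBoshuck} for the history). Such a theorem extends Beth definability from relations to sorts: a sort that does not depend, up to coherent definable bijections, on the auxiliary vocabulary used to define it can be defined without that vocabulary. Zawadowski proved a lax descent theorem for coherent logic \cite{Zawadowski} (see also \cite{MoerdijkVermeulen}), and Makkai proved the descent theorem for classical logic \cite{Makkai}.

In propositional logic one asks for the descent of whole theories. A homomorphism in a variety is \emph{of effective descent} when pushout along it is comonadic. Every embedding of Boolean algebras has this property, a result attributed to Makkai (see \cite{JanelidzeSobral}). For Heyting algebras the usual route, through Barr-exactness of the opposite category, is closed: Ghilardi and Zawadowski found non-effective equivalence relations in the opposite of the category of finitely presented Heyting algebras \cite{GZsheaf}. We refer to \cite{GZbook} for this circle of problems, and to \cite{AlmeidaDeBerardinis} for recent work on descent in modal logic. To our knowledge, both the propositional and the first-order descent problem have remained open for intuitionistic logic.

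A separate line of research extends the dualities of J\'onsson--Tarski and Esakia \cite{JonssonTarski,Esakia} to the category $\Co$ of coalgebras for the Vietoris functor on compact Hausdorff spaces \cite{BBH,HNN}. Abbadini and Di Liberti showed that $\Co^\op$ is monadic over $\Set$ \cite{AbbadiniDiLiberti}, so that modal algebras have an infinitary counterpart above dimension zero. We show that this larger category is where descent data for modal and Heyting algebras should be glued. Our results are the following.

\begin{itemize}
\item[\ref{t:compact}] Every surjection in $\Co$ is of effective descent, and likewise among preordered coalgebras.
\item[\ref{t:modal}] Every embedding of modal algebras is of effective descent.
\item[\ref{t:heyting}] Every embedding of Heyting algebras is of effective descent. The same is true in the category of finitely presented Heyting algebras.
\item[\ref{t:closure}] Some embedding of countable closure algebras is not of effective descent.
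\item[\ref{t:pretopos}] Every conservative morphism of Heyting pretoposes is of effective descent, in the sense of descent of objects.
\end{itemize}

The first result turns the propositional problem into a question about dimension: if the pullback of a coalgebra $Y$ along a surjection of Boolean coalgebras is zero-dimensional, must $Y$ be zero-dimensional? For modal and Heyting algebras we show that it must, by lifting continua to the pullback. For closure algebras we exhibit a zero-dimensional descent datum that glues to a space containing arcs.

Several ingredients are borrowed. Passing through compact Hausdorff spaces is the known way to treat Boolean algebras \cite{JanelidzeSobral}. The frames $S\otimes_B T$ of Section~\ref{s:compact} are the bisimulation products used to prove interpolation \cite{Marx}. For Heyting algebras we use Pitts's uniform interpolation theorem \cite{Pitts92}, in the topological form of van Gool and Reggio \cite{vanGoolReggio}. For pretoposes we use Pitts's topos of filters \cite{Pitts83} and the Joyal--Tierney theorem. The step that the two problems share is to compare two expansions of a structure through a third, generic one (Lemmas~\ref{l:generic} and~\ref{l:generic-topos}).

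\subsubsection*{Structure of the paper}
Section~\ref{s:prelim} fixes terminology. Section~\ref{s:compact} proves descent above dimension zero. Sections~\ref{s:modal}, \ref{s:heyting} and~\ref{s:closure} treat modal, Heyting and closure algebras. Section~\ref{s:pretopos}, which can be read on its own, treats first-order logic.

\section{Descent, monadicity and coalgebras}\label{s:prelim}

The material in this section is known. For descent we follow \cite{JanelidzeTholen}.

\subsection{Descent data}

A morphism $p\colon E\to B$ in a category $\cat C$ with pullbacks is \emph{of effective descent} if the pullback functor $p^*\colon\cat C/B\to\cat C/E$ is monadic. The algebras for the induced monad are called \emph{descent data}. Explicitly, a descent datum is a morphism $q\colon X\to E$ with an operation that assigns to $e\colon T\to E$ and $x\colon T\to X$ with $pe=pqx$ a morphism $e\cdot x\colon T\to X$, naturally in $T$, such that
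\begin{equation}\label{e:action}
q(e\cdot x)=e,\qquad (qx)\cdot x=x,\qquad e'\cdot(e\cdot x)=e'\cdot x.
\end{equation}
The comparison functor sends $Y\to B$ to $E\times_BY$, with $e\cdot(e',y)=(e,y)$. It is fully faithful if all pullbacks of $p$ are regular epimorphisms.

A homomorphism $f\colon A\to A'$ in a category of algebras is said to be of effective descent if it is so in the opposite category. In a variety this forces $f$ to be injective, because pushout along $f$ inverts $A\to A/\ker f$.

\begin{lemma}\label{l:subcategory}
Let $\cat D$ be a full subcategory of $\cat C$ closed under isomorphisms and pullbacks, and let $p\colon E\to B$ be a morphism of $\cat D$ that is of effective descent in $\cat C$. Then $p$ is of effective descent in $\cat D$ if and only if, for every $Y\to B$ in $\cat C$, $E\times_BY\in\cat D$ implies $Y\in\cat D$.
\end{lemma}

\begin{proof}
The descent data in $\cat D$ are the descent data in $\cat C$ whose underlying object lies in $\cat D$. Each comes from an object of $\cat C/B$, unique up to isomorphism.
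\end{proof}

\subsection{Coalgebras for Vietoris}

A \emph{frame} is a set with a binary relation $R$. We write $\Diamond U\df R^{-1}[U]$ and $\Box U\df\{x\mid R[x]\subseteq U\}$. A \emph{p-morphism} is a function $f$ between frames with $f[R[x]]=R[f(x)]$ for all $x$.

Let $\CH$ be the category of compact Hausdorff spaces, and let $\V X$ be the space of closed subsets of $X$ with the Vietoris topology. A relation $R$ between compact Hausdorff spaces is \emph{continuous} if it is closed and $\Diamond U$ is open whenever $U$ is; equivalently, $x\mapsto R[x]$ is a continuous map into the hyperspace. Then $\Diamond$ and $\Box$ preserve both open sets and closed sets. Continuous relations are closed under composition, finite unions, finite products and restriction to clopen sets. An object of $\Co$, or simply a \emph{coalgebra}, is a compact Hausdorff space with a continuous relation, and a \emph{morphism} is a continuous p-morphism \cite{BBH}. Bijective morphisms are isomorphisms.

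\begin{notation}
We let $\Pre$ be the full subcategory of coalgebras whose relation is a preorder, written $\leq$. A coalgebra is \emph{Boolean} if its space is totally disconnected. We write $\MA$, $\CA$ and $\HA$ for the varieties of modal algebras, closure algebras (the algebras of $\mathsf{S4}$) and Heyting algebras. By the dualities of J\'onsson--Tarski and Esakia, we identify $\MA^\op$, $\CA^\op$ and $\HA^\op$ with the categories of Boolean coalgebras, Boolean preordered coalgebras, and Boolean partially ordered coalgebras (\emph{Esakia spaces}).
\end{notation}

\begin{proposition}\label{p:limits}
The forgetful functor $\Co\to\CH$ has a right adjoint. The categories $\Co$ and $\Pre$ are complete. In both, codirected limits are computed in $\CH$, with the coordinatewise relation.
\end{proposition}

\begin{proof}
The functor $\V$ preserves codirected limits \cite[Corollary~3.37]{HNN}, which gives the last claim. For the right adjoint and the completeness of $\Co$ see \cite[Section~2]{AbbadiniDiLiberti}. In a coalgebra, the set $F$ of points $x$ with $x\in R[x]$ and $R[R[x]]\subseteq R[x]$ is closed. Hence $\bigcap_{n\geq0}\Box^nF$ is a preordered subcoalgebra, and it contains the image of every morphism from a preordered coalgebra. So $\Pre$ is coreflective in $\Co$, and therefore complete.
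\end{proof}

\section{Descent on compact Hausdorff spaces}\label{s:compact}

In this section $\cat C$ is either $\Co$ or $\Pre$. Pullbacks in $\cat C$, written $S\times_BT$, are in general larger than pullbacks of sets. The pullback of sets is a frame, but its relation need not be continuous. We make it into a coalgebra by forgetting its topology and compactifying.

For a frame $T$, let $\beta T$ be the Boolean coalgebra dual to the powerset modal algebra of $T$. Its space is the Stone--\v Cech compactification of the discrete set $T$, and the set of successors in $\beta T$ of a point $t\in T$ is the closure of $R[t]$. It is preordered if $T$ is. By duality, $\beta$ sends p-morphisms to morphisms.

\begin{lemma}\label{l:beta}
Every p-morphism $f$ from a frame $T$ to a coalgebra $X$ extends to a unique morphism $\bar f\colon\beta T\to X$.
\end{lemma}

\begin{proof}
Let $\bar f$ be the unique continuous extension. The continuous maps $u\mapsto\bar f[R[u]]$ and $u\mapsto R[\bar f(u)]$ from $\beta T$ to $\V X$ agree on the dense subset $T$.
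\end{proof}

\begin{notation}
For morphisms $S\to B\leftarrow T$ in $\cat C$, we let $S\otimes_BT$ be the frame of pairs $(s,t)$ with the same image in $B$, with the coordinatewise relation. It is a preorder if $S$ and $T$ are.
\end{notation}

\begin{lemma}\label{l:tensor}
Let $f\colon S\to B$ and $g\colon T\to B$ be morphisms in $\cat C$.
\begin{enumerate}
\item The projections of $S\otimes_BT$ are p-morphisms. So is $1\otimes h\colon S\otimes_BT\to S\otimes_BT'$, for every morphism $h\colon T\to T'$ over $B$.
\item The canonical function $S\times_BT\to S\otimes_BT$ is surjective.
\item In $\cat C$, surjections are stable under pullback and are regular epimorphisms, and monomorphisms are injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) All these maps preserve the relation. Let $(s,t)\in S\otimes_BT$. If $sRs'$, then $f(s')\in R[g(t)]=g[R[t]]$, so $(s,t)$ has a successor $(s',t')$. The other projection is symmetric. If $(s,h(t))R(s',t'')$, choose $t'\in R[t]$ with $h(t')=t''$. Then $(s',t')$ lies in $S\otimes_BT$ and is a successor of $(s,t)$.

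(2) By (1) and Lemma~\ref{l:beta}, the projections extend to morphisms on $\beta(S\otimes_BT)$. They agree over $B$ by density. The induced morphism to $S\times_BT$ sends $(s,t)$ to a point with projections $s$ and $t$.

(3) Stability follows from (2). Also by (2), the kernel pair of a morphism maps onto its set-theoretic kernel. So monomorphisms are injective, and a morphism that coequalizes the kernel pair of a surjection factors through it as a function. This function is a continuous p-morphism, since the surjection is a quotient map and a p-morphism.
\end{proof}

Fix a surjection $p\colon E\to B$ in $\cat C$ and a descent datum $q\colon X\to E$. Put $Z\df E\times_BX$, with projections $\pi_E$ and $\pi$, and let $\xi\df\pi_E\cdot\pi\colon Z\to X$. Let ${\sim}$ be the set of pairs $(\pi(z),\xi(z))$ with $z\in Z$. By naturality,
\begin{equation}\label{e:sim}
x(t)\sim(e\cdot x)(t)\qquad\text{whenever $e\cdot x\colon T\to X$ is defined and $t\in T$.}
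\end{equation}

\begin{lemma}\label{l:quotient}
The relation $\sim$ is a closed equivalence relation. The quotient $Y\df X/{\sim}$ is an object of $\cat C$ in such a way that the quotient map $r\colon X\to Y$ is a morphism, and $pq=mr$ for a morphism $m\colon Y\to B$.
\end{lemma}

\begin{proof}
The relation is closed because $Z$ is compact. Reflexivity and symmetry follow from \eqref{e:sim}, since $1_X=q\cdot1_X$ and $\pi=(q\pi)\cdot\xi$. For transitivity, suppose $\xi(z)=\pi(z')$. By Lemma~\ref{l:tensor}(2) there are $a,a'\colon T\to Z$ with $\xi a=\pi a'$, and $t\in T$ with $a(t)=z$ and $a'(t)=z'$. By \eqref{e:action},
\[
\xi a'=(\pi_Ea')\cdot(\xi a)=(\pi_Ea')\cdot(\pi a),
\]
so $\pi(z)\sim\xi(z')$. Thus $Y$ is compact Hausdorff. For $z\in Z$ we have
\[
r[R[\pi(z)]]=r\pi[R[z]]=r\xi[R[z]]=r[R[\xi(z)]].
\]
Hence $x\mapsto r[R[x]]$ factors through a continuous map $Y\to\V Y$, which makes $r$ a morphism. A p-morphic image of a preorder is a preorder, so $Y\in\cat C$. Finally $pq\xi=p\pi_E=pq\pi$, so $pq$ factors through $r$.
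\end{proof}

Two morphisms into $X$ may be related by $\sim$ at each point, with witnesses in $Z$ that do not visibly assemble into a morphism. The next lemma overcomes this.

\begin{lemma}\label{l:generic}
If $x_1,x_2\colon T\to X$ satisfy $qx_1=qx_2$ and $rx_1=rx_2$, then $x_1=x_2$.
\end{lemma}

\begin{proof}
Given any morphism $x\colon T\to X$ in $\cat C$, regard $T$ as an object over $B$ via $pqx$, and put $GT\df\beta(E\otimes_BT)$. It has morphisms $\pr_E$ and $\pr_T$ to $E$ and $T$ that agree over $B$, and $\pr_T$ is surjective because $p$ is. Define
\[
x^\sharp\df\pr_E\cdot(x\,\pr_T)\colon GT\to X,\qquad g\df(1_X)^\sharp\colon GX\to X.
\]
By Lemma~\ref{l:tensor}(1), $\beta(1\otimes x)\colon GT\to GX$ is a morphism. Naturality of the action along it gives
\begin{equation}\label{e:pointwise}
x^\sharp(e,t)=g(e,x(t))\qquad\text{for all }(e,t)\in E\otimes_BT.
\end{equation}
The last law in \eqref{e:action} gives $\xi^\sharp=\pi^\sharp$. By \eqref{e:pointwise}, it follows that $g(e,\xi(z))=g(e,\pi(z))$ for all $(e,z)\in E\otimes_BZ$. In other words, the value of $g$ on $E\otimes_BX$ depends on the second argument only through its $\sim$-class.

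Now $x_1$ and $x_2$ define the same object $GT$, and $x_1(t)\sim x_2(t)$ for all $t$. By \eqref{e:pointwise}, $x_1^\sharp$ and $x_2^\sharp$ agree on the dense subset $E\otimes_BT$, so they are equal. By \eqref{e:action},
\[
x_1\pr_T=(qx_1\pr_T)\cdot x_1^\sharp=(qx_2\pr_T)\cdot x_2^\sharp=x_2\pr_T.
\]
Since $\pr_T$ is surjective, $x_1=x_2$.
\end{proof}

\begin{theorem}\label{t:compact}
In $\Co$ and in $\Pre$, every surjection is of effective descent.
\end{theorem}

\begin{proof}
The comparison functor is fully faithful by Lemma~\ref{l:tensor}(3). Given a descent datum as above, let $c\df(q,r)\colon X\to E\times_BY$. By \eqref{e:sim} we have $c(e\cdot x)=(e,rx)$, so $c$ is a morphism of descent data. It is monic by Lemma~\ref{l:generic}, hence injective. Pulling $r$ back along $E\times_BY\to Y$, we obtain a surjection $(e,y)\colon T\to E\times_BY$ and a morphism $x\colon T\to X$ with $rx=y$. Then $pqx=my=pe$ and $c(e\cdot x)=(e,y)$. So $c$ is also surjective, and is an isomorphism.
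\end{proof}

We now prepare the return to dimension zero. By a \emph{component} we mean a connected component.

\begin{lemma}\label{l:components}
Let $X=S\times_BT$ be a pullback in $\cat C$.
\begin{enumerate}
\item If $x$ and $x'$ lie in the same component of $X$ and $xRz$, then $x'Rz'$ for some $z'$ in the component of $z$.
\item If both projections are constant on each component of $X$, then $X$ is Boolean.
\item If $\cat C=\Pre$ and $S$ and $T$ are partially ordered, then so is $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For every clopen $U\ni z$, the clopen set $\Diamond U$ contains $x$, and hence $x'$. By compactness $R[x']$ meets the intersection of these sets $U$, which is the component of $z$.

(2) Let $W$ be the frame of pairs of points in the same component, with the coordinatewise relation. By (1) its two projections are p-morphisms, so they extend to morphisms $\beta W\to X$. These have the same composites with $X\to S$ and with $X\to T$. So they are equal, and $W$ is the diagonal.

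(3) Argue as in (2) with $W\df\{(x,x')\mid x\leq x'\leq x\}$. Its projections are p-morphisms because $x\leq z$ implies $(x,x')\leq(z,z)$.
\end{proof}

\begin{corollary}\label{c:criterion}
Let $\cat D=\MA^\op$ and $\cat C=\Co$, or let $\cat D\in\{\CA^\op,\HA^\op\}$ and $\cat C=\Pre$. Then $\cat D$ is closed under pullbacks in $\cat C$. A surjection $E\to B$ in $\cat D$ is of effective descent in $\cat D$ if and only if, for every $Y\to B$ in $\cat C$ with $E\times_BY\in\cat D$, the coalgebra $Y$ is Boolean.
\end{corollary}

\begin{proof}
Closure under pullbacks follows from Lemma~\ref{l:components}. By Theorem~\ref{t:compact} and Lemma~\ref{l:subcategory}, it remains to check that $Y$ is antisymmetric when $X\df E\times_BY$ is an Esakia space. The projection $r\colon X\to Y$ is surjective. For $y\in Y$, the set $K\df\{y'\mid y\leq y'\leq y\}$ is closed. By compactness and Zorn's lemma, $r^{-1}[K]$ has a maximal element $x$. Every $y'\in K$ lies above $r(x)$, so it is $r(x')$ for some $x'\geq x$, and $x'=x$ by maximality. Thus $K$ is a singleton.
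\end{proof}

\section{Descent for modal algebras}\label{s:modal}

A \emph{continuum} in a compact Hausdorff space is a non-empty closed connected subset. Given a continuous map $X\to Y$, we say that a continuum in $Y$ \emph{lifts} to $X$ if it is the image of a continuum in $X$. If $X$ is totally disconnected and every continuum lifts, then $Y$ is totally disconnected. This is how we shall verify the criterion of Corollary~\ref{c:criterion}.

\begin{lemma}\label{l:lift-limit}
Let $X=\lim_iX_i$ be a codirected limit in $\CH/Y$. If a continuum $C\subseteq Y$ lifts to every $X_i$, then it lifts to $X$.
\end{lemma}

\begin{proof}
The continua in $X_i$ with image $C$ form a non-empty closed subset of $\V X_i$, and these subsets form an inverse system. By compactness there is a compatible family $(D_i)_i$ of such continua. Its bonding maps are surjective, so $\lim_iD_i$ is a continuum in $X$ with image $C$.
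\end{proof}

\begin{proposition}\label{p:lift-modal}
Let $p\colon E\to B$ be a surjection and $m\colon Y\to B$ a morphism in $\Co$, with $B$ Boolean. Every continuum $C\subseteq Y$ lifts to $E\times_BY$.
\end{proposition}

\begin{proof}
Let $W$ be the cofree coalgebra on the space $E\times Y$, with counit $(\varepsilon_E,\varepsilon_Y)$. Let $\approx$ range over the equivalence relations on $B$ with finitely many classes, all clopen. Let $W_\approx$ be the closed set of those $w\in W$ such that
\[
\varepsilon_E[R[w]]=R[\varepsilon_E(w)],\qquad
\varepsilon_Y[R[w]]=R[\varepsilon_Y(w)],\qquad
p\varepsilon_E(w)\approx m\varepsilon_Y(w).
\]
The closed sets $W_{\approx,n}\df\bigcap_{j<n}\Box^jW_\approx$ form a codirected family. Their intersection is a subcoalgebra on which $\varepsilon_E$ and $\varepsilon_Y$ are morphisms, and these agree over $B$ because $B$ is Boolean. So the intersection maps to $E\times_BY$ over $Y$. By Lemma~\ref{l:lift-limit}, it is enough to lift $C$ to each $W_{\approx,n}$.

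Put ${\approx_0}\df{\approx}$. Let $b\approx_{k+1}b'$ mean that $b\approx_kb'$ and that $R[b]$ and $R[b']$ meet the same $\approx_k$-classes. Each $\approx_k$ has finitely many classes, all clopen. Hence
\[
T\df\{(e,y,k)\mid 0\leq k\leq n,\ p(e)\approx_km(y)\}
\]
is clopen in $E\times Y\times\{0,\dots,n\}$. It is a coalgebra if we let $(e,y,k)R(e',y',k')$ mean $eRe'$, $yRy'$ and $k'=k-1$. For $k\geq1$, the successors of $(e,y,k)$ project onto $R[e]$ and onto $R[y]$, by the definition of $\approx_k$ and because $p$ and $m$ are p-morphisms.

The projection $T\to E\times Y$ induces a morphism $h\colon T\to W$. We have just seen that $h(e,y,k)\in W_\approx$ for $k\geq1$, and so $h(e,y,n)\in W_{\approx,n}$. Since $B$ is Boolean, $m[C]$ is a single point; choose $e_0\in E$ over it. Then $h[\{e_0\}\times C\times\{n\}]$ is the required continuum.
\end{proof}

\begin{theorem}\label{t:modal}
Every embedding of modal algebras is of effective descent.
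\end{theorem}

\begin{proof}
Embeddings are dual to surjections. Apply Corollary~\ref{c:criterion} and Proposition~\ref{p:lift-modal}.
\end{proof}

\section{Descent for Heyting algebras}\label{s:heyting}

The coalgebra $T$ in the last proof is defective only at distance $n$ from the continuum. This is of no use for a transitive relation, which reaches the defect in one step. We approximate the surjection $p$ instead.

For a preordered coalgebra $T$, let $H(T)$ be the Heyting algebra of its clopen upsets, with $U\to U'\df T\setminus\Diamond(U\setminus U')$. Taking preimages along a morphism is a homomorphism. An Esakia space $E$ is \emph{finitely copresented} if $H(E)$ is finitely presented.

\begin{theorem}[Open mapping theorem, \cite{vanGoolReggio}]\label{t:open}
Every morphism between finitely copresented Esakia spaces is an open map.
\end{theorem}

\begin{lemma}\label{l:dual}
Let $E$ be an Esakia space and $T$ a preordered coalgebra. Every homomorphism $h\colon H(E)\to H(T)$ is the preimage map of a unique morphism $T\to E$.
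\end{lemma}

\begin{proof}
Identify $E$ with the space of prime filters of $H(E)$. The only candidate is $f(t)\df\{a\mid t\in h(a)\}$, which is continuous and monotone. Suppose $f(t)\subseteq e$. For $a\in e$ and $a'\notin e$ we have $a\to a'\notin f(t)$, so the closed set $R[t]\cap(h(a)\setminus h(a'))$ is non-empty. These sets form a codirected family. A point $t'$ in their intersection satisfies $t\leq t'$ and $f(t')=e$.
\end{proof}

\begin{lemma}\label{l:lift-fp}
Let $p\colon E\to B$ be a morphism of finitely copresented Esakia spaces, and let $m\colon Y\to B$ be a morphism in $\Pre$. Every continuum $C\subseteq Y$ with $m[C]\subseteq p[E]$ lifts to the pullback $E\times_BY$ in $\Pre$.
\end{lemma}

\begin{proof}
Present $H(E)$ by generators $v_1,\dots,v_n$ and one relation $\rho=1$. Let $b_1,\dots,b_l$ generate $H(B)$, and let $\sigma_j$ be a formula in $v_1,\dots,v_n$ whose value in $H(E)$ is $p^{-1}[b_j]$. Let $\Sigma$ be a finite set of formulas, closed under subformulas, that contains $\rho$, the $v_i$ and the $\sigma_j$. For $e\in E$, let $\tau(e)$ be the set of formulas in $\Sigma$ whose value contains $e$.

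For $s\subseteq\Sigma$, the set $\tau^{-1}(s)$ is clopen. So $B_s\df p[\tau^{-1}(s)]$ is clopen, by Theorem~\ref{t:open} and compactness. Therefore
\[
T\df\{(y,s)\in Y\times\mathcal P(\Sigma)\mid m(y)\in B_s\},
\]
with the product of $\leq$ and $\subseteq$, is a preordered coalgebra. It is the image of the monotone map $E\otimes_BY\to Y\times\mathcal P(\Sigma)$, $(e,y)\mapsto(y,\tau(e))$. Since $E\otimes_BY\to Y$ is a p-morphism, the projection $\pr\colon T\to Y$ is a morphism.

For $\varphi\in\Sigma$, let $[\varphi]\df\{(y,s)\in T\mid\varphi\in s\}\in H(T)$. We claim that $[\varphi]$ is the value of $\varphi$ under $v_i\mapsto[v_i]$. In the induction on $\varphi$, the lattice connectives and the inclusion $[\varphi\to\psi]\subseteq[\varphi]\to[\psi]$ are immediate. For the converse, let $(e,y)\in E\otimes_BY$ with $(\varphi\to\psi)\notin\tau(e)$. There is $e'\geq e$ with $\varphi\in\tau(e')$ and $\psi\notin\tau(e')$, and there is $y'\geq y$ with $m(y')=p(e')$. Then $(y',\tau(e'))$ lies above $(y,\tau(e))$ and belongs to $[\varphi]\setminus[\psi]$. This proves the claim.

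Since $[\rho]=T$, we obtain a homomorphism $H(E)\to H(T)$, and by Lemma~\ref{l:dual} a morphism $f\colon T\to E$. For each $j$ we have
\[
(pf)^{-1}[b_j]=[\sigma_j]=(m\,\pr)^{-1}[b_j].
\]
So $pf=m\,\pr$, by the uniqueness in Lemma~\ref{l:dual}, and we have a morphism $(f,\pr)\colon T\to E\times_BY$. The set $m[C]$ is a single point, which lies in some $B_s$. The image of $C\times\{s\}$ under $(f,\pr)$ is the required continuum.
\end{proof}

\begin{proposition}\label{p:lift-heyting}
Let $p\colon E\to B$ be a surjection of Esakia spaces, and let $Y\to B$ be a morphism in $\Pre$. Every continuum $C\subseteq Y$ lifts to $E\times_BY$.
\end{proposition}

\begin{proof}
In a finitary variety, every homomorphism is a directed colimit, in the arrow category, of homomorphisms between finitely presented algebras. So $p$ is a codirected limit of morphisms $p_i\colon E_i\to B_i$ of finitely copresented Esakia spaces. This limit is computed in $\CH$ with the coordinatewise order, so it is also a limit in $\Pre$. As limits commute with limits,
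\[
E\times_BY=\lim\nolimits_i\,(E_i\times_{B_i}Y),
\]
and by Proposition~\ref{p:limits} this is a limit of the underlying spaces. Since $p$ is surjective, the image of $C$ in $B_i$ lies in $p_i[E_i]$. Apply Lemmas~\ref{l:lift-fp} and~\ref{l:lift-limit}.
\end{proof}

\begin{theorem}\label{t:heyting}
Every embedding of Heyting algebras is of effective descent. Every embedding of finitely presented Heyting algebras is of effective descent in the category of finitely presented Heyting algebras.
\end{theorem}

\begin{proof}
The first claim follows from Corollary~\ref{c:criterion} and Proposition~\ref{p:lift-heyting}.

Finitely presented algebras are closed under pushouts, so for the second claim we may use Lemma~\ref{l:subcategory}. Let $p\colon E\to B$ be a surjection and $Y\to B$ a morphism of Esakia spaces, and suppose that $E$, $B$ and $X\df E\times_BY$ are finitely copresented. We must show that $Y$ is finitely copresented.

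The algebra $H(X)$ is finitely generated, and it is generated by the images of $H(E)$ and $H(Y)$. So it is generated by the images of $H(E)$ and of a finitely generated subalgebra of $H(Y)$, which we may take to contain the image of $H(B)$. Dually, there is a surjection $Y\to Y'$ over $B$, with $H(Y')$ finitely generated, such that $X\to E\times_BY'$ is injective. The latter map is also surjective, by Lemma~\ref{l:tensor}(3). The monadic functor $p^*$ reflects isomorphisms, so $Y\cong Y'$.

Thus $Y$ embeds in the dual $F$ of a finitely generated free Heyting algebra. Its image is the image of $X\to Y\to F$, which is a clopen upset by Theorem~\ref{t:open}. So $H(Y)$ is the quotient of $H(F)$ by a principal filter.
\end{proof}

\section{Failure of descent for closure algebras}\label{s:closure}

Uniform interpolation fails for $\mathsf{S4}$ because a two-element cluster is a limit of finite alternating chains \cite{GZS4}. We use the same phenomenon to cut an interval in two by a pullback. Repeating this at every rational point will destroy all continua.

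Let $I\df[-1,1]$. For $n<\omega$, let $c_n(y)$ be $1$ if $|y|\leq2^{-n-1}$, be $-1$ if $|y|\geq2^{-n}$, and be affine in $|y|$ in between. Put
\[
G_n(y)\df\begin{cases}[-1,c_n(y)]&\text{if }y\leq0,\\ [-c_n(y),1]&\text{if }y\geq0,\end{cases}
\qquad G_\omega(y)\df\bigcap_{n<\omega}G_n(y).
\]
The maps $G_n\colon I\to\V I$, for $n<\omega$, are continuous, decrease with $n$, and jointly separate the points of $I$. We have $G_\omega(0)=I$, and $G_\omega(y)=\{\sgn y\}$ for $y\neq0$.

Intervals of ordinals carry the order topology. For $\lambda,\mu\in[0,\omega+1]$, write $\lambda\rhd\mu$ if $\lambda>\mu$ or $\lambda=\mu\geq\omega$. This is a transitive continuous relation, both on $[0,\omega]$ and on $[0,\omega+1]$. On $I\times[0,\omega]$, define
\[
(y,\lambda)\prec(z,\mu)\iff\lambda\rhd\mu\text{ and }z\in G_\mu(y).
\]

\begin{lemma}
The relation $\prec$ is transitive and continuous.
\end{lemma}

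\begin{proof}
Let $(y,\lambda)\prec(z,\mu)\prec(w,\nu)$. We need $w\in G_\nu(y)$, so we may assume $G_\nu(y)\neq I$. Then $y\neq0$, and $|y|>2^{-\nu-1}$ if $\nu$ is finite. As $\mu\rhd\nu$, we get $G_\mu(y)=\{\sgn y\}$. Hence $z=\sgn y$, and $w=\sgn y\in G_\nu(y)$.

The relation is closed because $\rhd$ is closed and $G_\omega$ is the decreasing intersection of the continuous maps $G_n$. If $(y,\lambda)\prec(z,\omega)$, then $(y,\lambda)\prec(z,n)$ for all $n<\omega$. So, for open $U$, the set $\Diamond U$ is the union over $n<\omega$ of the open sets $\{(y,\lambda)\mid\lambda>n\text{ and }G_n(y)\times\{n\}\text{ meets }U\}$.
\end{proof}

\begin{construction}
Choose triples $(j_k,n_k,t_k)\in\mathbb N\times\mathbb N\times(\mathbb Q\cap I)$, for $k\geq1$, such that $j_k<k$ and every triple occurs. We define three spaces. Each is a disjoint union of compact \emph{blocks} indexed by $\mathbb N$, with a \emph{link} from block $j_k$ to block $k$ for each $k\geq1$:
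\begin{align*}
Y^\circ&\df\mathbb N\times I\times[0,\omega], & (j_k,y,n_k)&\longmapsto\bigl(k,\tfrac{y-t_k}{2},\omega\bigr)\quad(y\in I),\\
B^\circ&\df\mathbb N\times[0,\omega], & (j_k,n_k)&\longmapsto(k,\omega),\\
E^\circ&\df\mathbb N\times[0,\omega+1], & (j_k,n_k)&\longmapsto(k,\omega+1).
\end{align*}
The blocks of $Y^\circ$ carry the relation $\prec$, and those of $B^\circ$ and $E^\circ$ carry $\rhd$. On each of the three spaces, let $\prec$ be the transitive closure of the union of the block relations and the links. Links increase the index, so nothing changes within a block.

For $S\in\{Y,B,E\}$, let $S$ be the one-point compactification of $S^\circ\times\{0,1\}$, with added point $\top$. Preorder it by putting $\top$ on top, and letting $(s,i)\leq(s',i')$ if $(s,i)=(s',i')$ or $s\prec s'$. The entries of a point in $I$, in the ordinals and in $\{0,1\}$ are its \emph{coordinate}, \emph{height} and \emph{colour}. Let $m\colon Y\to B$ forget the coordinate, and let $p\colon E\to B$ change the height $\omega+1$ to $\omega$.
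\end{construction}

\begin{lemma}
The spaces $Y$, $B$ and $E$ are preordered coalgebras, and $m$ and $p$ are surjective morphisms.
\end{lemma}

\begin{proof}
A link is a continuous function with clopen domain. So the relation from one block to another is a finite union of composites of continuous relations, and it is empty if the index decreases. The space $S$ is the inverse limit of the quotients $S_N$ that collapse all blocks of index greater than $N$ to $\top$. The map $S\to\V S_N$ induced by the preorder is continuous on each block of index at most $N$, and is constant on the clopen complement of these blocks. Since $\V S=\lim_N\V S_N$, the preorder is continuous.

The maps $m$ and $p$ are continuous and surjective. They are p-morphisms for the block relations (the sets $G_\mu(y)$ are non-empty) and for the links. Hence they are p-morphisms for $\prec$, and for $\leq$.
\end{proof}

\begin{proposition}\label{p:cut}
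The pullback $X\df E\times_BY$ in $\Pre$ is Boolean.
\end{proposition}

\begin{proof}
Let $q\colon X\to E$ and $r\colon X\to Y$ be the projections, and let $D$ be a component of $X$. The space $E$ is countable, hence Boolean, so $q$ has a constant value $e$ on $D$. By Lemma~\ref{l:components}(2), it is enough to show that $r$ is constant on $D$. This is clear if $e=\top$. Otherwise only the coordinate of $r(x)$ can vary, since $mr=pq$. Let $j$ be the block of $e$.

\emph{Case 1: $e$ has finite height $n$.} Suppose that $x_0,x_1\in D$, and that $r(x_0)$ and $r(x_1)$ have coordinates $y_0<y_1$. Choose $k$ with $j_k=j$, $n_k=n$ and $y_0<t_k<y_1$. Let $K$ be the clopen set of those $x\in X$ such that $q(x)$ has block $k$ and height $\omega+1$. For $x\in K$, the point $r(x)$ has block $k$ and height $\omega$. Let $O\subseteq K$ be the open set on which its coordinate is negative, and let $O'\subseteq O$ be the closed set on which it is $-1$.

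Let $x\in O$. The two points of $E$ of block $k$ and height $\omega+1$ lie above each other. So there is $x'\geq x$ in $K$ such that $q(x')$ and $q(x)$ have different colours. Then $r(x)\leq r(x')$ and $r(x)\neq r(x')$. As $G_\omega(y)=\{-1\}$ for $y<0$, we get $x'\in O'$. Thus $O\subseteq\Diamond O'$, and so $\Diamond O=\Diamond O'$. This set is therefore clopen.

Since $n\rhd n$ fails, the only way from $(j,y,n)$ into block $k$ of $Y^\circ$ is the link starting at $(j,y,n)$ itself. Hence, for $y\neq t_k$, all its successors of block $k$ and height $\omega$ have a coordinate of the same sign as $y-t_k$. This shows that $x_1\notin\Diamond O$. On the other hand $x_0$ has a successor in $K$, because $q$ is a p-morphism, and this successor lies in $O$. So the clopen set $\Diamond O$ separates $x_0$ from $x_1$, a contradiction.

\emph{Case 2: $e$ has height $\omega$ or $\omega+1$.} Let $x_0,x_1\in D$, and let $y_0$ and $y_1$ be the coordinates of $r(x_0)$ and $r(x_1)$. Let $n<\omega$ and $z\in G_n(y_0)$. There is $x_0'\geq x_0$ with $r(x_0')=(j,z,n,0)$. By Lemma~\ref{l:components}(1) there is $x_1'\geq x_1$ in the component of $x_0'$, and $r(x_1')=r(x_0')$ by Case~1. Hence $z\in G_n(y_1)$. By symmetry $G_n(y_0)=G_n(y_1)$ for all $n<\omega$, and so $y_0=y_1$.
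\end{proof}

\begin{theorem}\label{t:closure}
There is an embedding of countable closure algebras that is not of effective descent in $\CA$.
\end{theorem}

\begin{proof}
The spaces $E$ and $B$ are countable and compact, so they are Boolean and have countably many clopen sets. The pullback $E\times_BY$ is Boolean by Proposition~\ref{p:cut}, while $Y$ contains a copy of $I$. By Corollary~\ref{c:criterion}, the surjection $p$ is not of effective descent in $\CA^\op$.
\end{proof}

\section{Descent for Heyting pretoposes}\label{s:pretopos}

Intuitionistic first-order theories correspond to \emph{Heyting pretoposes}: pretoposes in which pullback of subobjects along each morphism has a right adjoint. A \emph{Heyting functor} is a coherent functor that preserves these adjoints. We work in the 2-category of small Heyting pretoposes, Heyting functors and natural isomorphisms. Pushouts in it, and pullbacks of Grothendieck toposes, are understood in the bicategorical sense, and we suppress canonical isomorphisms.

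\begin{definition}
Let $f\colon\cA\to\cB$ be a Heyting functor, and let $d_1,d_2\colon\cB\to\cD$ be the pushout of $f$ along itself. An object of $\Des(f)$ is an object $S\in\cB$ with an isomorphism $\xi\colon d_1S\to d_2S$ that satisfies the cocycle condition $\xi_{23}\xi_{12}=\xi_{13}$ in the pushout of three copies of $\cB$ under $\cA$. Morphisms are the morphisms of $\cB$ compatible with these isomorphisms. We say that $f$ is \emph{of effective descent} if the comparison functor $\cA\to\Des(f)$, $Z\mapsto(fZ,1)$, is an equivalence.
\end{definition}

This is descent of objects, as in \cite{JoyalTierney,Makkai}. The usual unit condition follows from the cocycle condition because $\xi$ is invertible.

Let $(S,\xi)\in\Des(f)$. Two Heyting functors $u,v\colon\cB\to\cH$, with an identification of $uf$ and $vf$, induce a Heyting functor $\cD\to\cH$. Let $\xi_{u,v}\colon uS\to vS$ be the image of $\xi$. Then
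\begin{equation}\label{e:cocycle}
\xi_{v,w}\,\xi_{u,v}=\xi_{u,w},\qquad k(\xi_{u,v})=\xi_{ku,kv}\quad\text{for every Heyting functor }k.
\end{equation}
Here $\cH$ may be a Grothendieck topos, since the functors involved factor through a small Heyting subpretopos.

Recall that a geometric morphism is \emph{open} if its inverse image is a Heyting functor, and a \emph{surjection} if its inverse image is faithful. We use the following two theorems.

\begin{theorem}[\cite{JoyalTierney}; see also {\cite[C3.1, C5.1]{Elephant}}]\label{t:JT}
Open maps and open surjections of Grothendieck toposes are stable under pullback. If $p\colon\mathcal E\to\mathcal F$ is an open surjection, then $p^*$ induces an equivalence between $\mathcal F$ and the category of objects $S\in\mathcal E$ equipped with an isomorphism $p_1^*S\to p_2^*S$ in $\mathcal E\times_{\mathcal F}\mathcal E$ that satisfies the cocycle condition.
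\end{theorem}

The \emph{category of filters} of $\cA$ has as objects the pairs $(Z,F)$, where $F$ is a filter of subobjects of $Z\in\cA$. A morphism $(Z,F)\to(Z',F')$ is represented by a morphism $D\to Z'$, with $D\in F$, that pulls members of $F'$ back into $F$. Two representatives are identified if they agree on a member of $F$. This is a coherent category. The \emph{topos of filters} $\Phi\cA$ is its topos of sheaves for the topology of finite covers. Thus the objects $(Z,F)$ form a full generating subcategory of $\Phi\cA$. Each of them is \emph{compact}: every cover of it has a finite subcover.

\begin{theorem}[\cite{Pitts83}; see also \cite{Pitts89}]\label{t:filters}
The functor $\eta\colon\cA\to\Phi\cA$, $Z\mapsto(Z,\{Z\})$, is a conservative Heyting functor. A Heyting functor $f\colon\cA\to\cB$ induces, pseudofunctorially, an open geometric morphism $\Phi f\colon\Phi\cB\to\Phi\cA$. Its inverse image sends $(Z,F)$ to $fZ$ with the filter generated by $f[F]$, and acts on representatives of morphisms by $f$. If $f$ is conservative, then $\Phi f$ is a surjection.
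\end{theorem}

From now on $f$ is conservative, $p\df\Phi f$, and $\cG\df\Phi\cB\times_{\Phi\cA}\Phi\cB$, with projections $p_1$ and $p_2$. These are open, so each $(S,\xi)\in\Des(f)$ yields an isomorphism
\[
\gamma\df\xi_{p_1^*\eta,\,p_2^*\eta}\colon p_1^*\eta S\to p_2^*\eta S.
\]
The three projections from the threefold pullback to $\cG$ are open too. So $\gamma$ satisfies the cocycle condition, by \eqref{e:cocycle}.

The difficulty is to get back from $\gamma$ to $\xi$. The canonical map $\Phi\cD\to\cG$ need not be open, so \eqref{e:cocycle} does not apply to it. We proceed as in Lemma~\ref{l:generic}; the topos $\cH$ below plays the role of $\beta(E\otimes_BZ)$.

\begin{lemma}\label{l:generic-topos}
Let $U\in\Phi\cA$, and let $\chi\colon p^*U\to\eta S$ satisfy $\gamma\circ p_1^*\chi=p_2^*\chi$. Then $\eta\xi\circ(\Phi d_1)^*\chi=(\Phi d_2)^*\chi$ in $\Phi\cD$.
\end{lemma}

\begin{proof}
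Let $\cH\df\Phi\cD\times_{\Phi\cA}\Phi\cB$, with projections $t$ to $\Phi\cD$ and $w$ to $\Phi\cB$. Both are open, and $t$ is a surjection. We have three Heyting functors $\cB\to\cH$, identified on $\cA$:
\[
u_1\df t^*\eta d_1,\qquad u_2\df t^*\eta d_2,\qquad u_3\df w^*\eta.
\]
For $i=1,2$, the map $k_i\df\Phi d_i\times1\colon\cH\to\cG$ is the pullback of $\Phi d_i$ along $p_1$, so it is open. By \eqref{e:cocycle},
\[
k_i^*\gamma=\xi_{u_i,u_3}\qquad\text{and}\qquad t^*\eta\xi=\xi_{u_1,u_2}.
\]
Put $\chi_i\df t^*(\Phi d_i)^*\chi$. Applying $k_i^*$ to the hypothesis gives $\xi_{u_i,u_3}\chi_i=w^*\chi$. Hence
\[
\xi_{u_2,u_3}\,\xi_{u_1,u_2}\,\chi_1=\xi_{u_1,u_3}\,\chi_1=w^*\chi=\xi_{u_2,u_3}\,\chi_2.
\]
Cancel the isomorphism $\xi_{u_2,u_3}$, and use that $t^*$ is faithful.
\end{proof}

\begin{proposition}\label{p:cover}
For every $(S,\xi)\in\Des(f)$ there are an object $D\in\cA$ and a morphism $(fD,1)\to(S,\xi)$ in $\Des(f)$ that is an epimorphism in $\cB$.
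\end{proposition}

\begin{proof}
By Theorem~\ref{t:JT}, the pair $(\eta S,\gamma)$ comes from an object of $\Phi\cA$. Cover this object by objects $U_i=(Z_i,F_i)$ and apply $p^*$. We obtain a cover $\chi_i\colon p^*U_i\to\eta S$ with $\gamma\circ p_1^*\chi_i=p_2^*\chi_i$. Since $\eta S$ is compact, finitely many indices suffice.

Each $\chi_i$ is represented by a morphism $g_i\colon fD_i\to S$ with $D_i\in F_i$. By Lemma~\ref{l:generic-topos}, $\xi\circ d_1g_i$ and $d_2g_i$ represent the same morphism in the category of filters of $\cD$. The filter on its domain is generated by $d_1f[F_i]$. So, after shrinking $D_i$ within $F_i$, we have $\xi\circ d_1g_i=d_2g_i$.

Each $\chi_i$ still factors through $\eta g_i$, so the $\eta g_i$ cover $\eta S$. Since $\eta$ is coherent and conservative, the $g_i$ cover $S$. Take $D\df\coprod_iD_i$.
\end{proof}

The next lemma is Beth's theorem for Heyting pretoposes, which follows from \cite{Pitts83}. We include the short argument.

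\begin{lemma}\label{l:beth}
Let $Z\in\cA$. Every subobject $K$ of $fZ$ with $d_1K=d_2K$ is of the form $fK_0$ for a subobject $K_0$ of $Z$.
\end{lemma}

\begin{proof}
Applying the Heyting functor $\cD\to\cG$ gives $p_1^*\eta K=p_2^*\eta K$. By Theorem~\ref{t:JT}, $\eta K=p^*L$ for a subobject $L$ of $\eta Z$. Cover $L$ by morphisms $(Z_i,F_i)\to\eta Z$, represented by $g_i\colon D_i\to Z$. The inverse images of finitely many of them cover $\eta K$. After shrinking $D_i$ within $F_i$, each $fg_i$ factors through $K$. Let $K_0$ be the union of the images of these finitely many $g_i$. Then $fK_0\leq K$ and $\eta K\leq\eta fK_0$, so $K=fK_0$.
\end{proof}

\begin{theorem}\label{t:pretopos}
Every conservative Heyting functor between small Heyting pretoposes is of effective descent.
\end{theorem}

\begin{proof}
The comparison functor is faithful because $f$ is conservative and preserves equalizers. By Lemma~\ref{l:beth}, the graph of a morphism $(fZ,1)\to(fZ',1)$ is $fK_0$ for a subobject $K_0$ of $Z\times Z'$. By conservativity, $K_0$ is the graph of a morphism. So the comparison functor is full.

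Let $(S,\xi)\in\Des(f)$, and let $g\colon fD\to S$ be given by Proposition~\ref{p:cover}. Since $\xi\circ d_1g=d_2g$ and $\xi$ is invertible, the kernel pair $K$ of $g$ satisfies $d_1K=d_2K$. So $K=fK_0$ by Lemma~\ref{l:beth}, and $K_0$ is an equivalence relation on $D$ by conservativity. Therefore $g$ induces an isomorphism $f(D/K_0)\to S$. This is a morphism in $\Des(f)$, because $g$ is one and $d_1f$ sends $D\to D/K_0$ to an epimorphism.
\end{proof}

\end{document}
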